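# A short proof of the linear-space streaming lower bound for CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou, Golovnev, Sudan, Velingker and Velusamy proved that a one-pass streaming algorithm needs $\Omega(n)$ space to approximate Max-CSP$(\mathcal F)$ within any constant factor above $\rho(\mathcal F)/\omega(\mathcal F)$. We give a short, self-contained proof of this theorem and of the communication lower bound behind it. We track one generating function of the Fourier coefficients of the posterior, averaged over transcripts. It satisfies a one-line recursion, which follows from a calculation on a single hyperedge. The proof uses no hypercontractivity and no conditioning on typical transcripts.

## 1. Introduction

### 1.1 The theorems

Fix integers $q,k\ge2$, and let $G=\mathbb Z_q$. Let $\mathcal F$ be a nonempty family of predicates $f:G^k\to\{0,1\}$. We assume that no predicate is identically zero, since otherwise the ratio $\rho/\omega$ below is undefined.

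An *edge* is an ordered tuple $J$ of $k$ distinct elements of $[n]$. An instance of Max-CSP$(\mathcal F)$ is a nonempty list of constraints $(f,J)$, where $f\in\mathcal F$ and $J$ is an edge. Its value $\mathrm{val}$ is the maximum, over $y\in G^n$, of the fraction of constraints with $f(y_J)=1$. An $r$-approximation algorithm outputs a number in $[r\cdot\mathrm{val},\mathrm{val}]$ with probability at least $2/3$.

Define the positive constants
$$
\rho=\min_{\nu}\max_{D}\ \mathbb E_{f\sim\nu,\;a\sim D^k}\,f(a),
\qquad
\omega=\min_{f\in\mathcal F}\max_{d\in G^k}\ \mathbb E_{g\in G}\,f(d+g\mathbf 1).
$$
Here $\nu$ and $D$ range over distributions on $\mathcal F$ and $G$, and $\mathbf 1$ is the all-ones vector.

**Theorem 1.** Let $0<\varepsilon\le\omega-\rho$. For all large $n$, every randomized one-pass algorithm that distinguishes $\mathrm{val}\ge\omega$ from $\mathrm{val}<\rho+\varepsilon$ with probability at least $2/3$ uses at least $n/2^{O(1/\varepsilon^2)}$ bits of space. This holds even if every variable occurs in $O(1/\varepsilon^2)$ constraints. The constants in $O(\cdot)$ depend only on $q$ and $k$.

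Consequently, for every $\varepsilon'>0$, every one-pass $(1+\varepsilon')\rho/\omega$-approximation algorithm uses $\Omega(n)$ space.

The last sentence is the main theorem of [CGSVV, Theorem 4.3]. It gives their Theorems 1.1 and 1.2 as follows. Every instance has value at least $\rho$: take $\nu$ to be its distribution of predicates, and assign the variables independently from the best $D$. So families with $\omega=1$ are approximation resistant. Since $\omega\ge1/q$ always holds, $o(n)$ space never improves on the trivial ratio by a factor greater than $q$.

**The game.** A *matching* is a sequence $M=(J_1,\dots,J_m)$ of pairwise disjoint edges. Write $Mx=(x_{J_1},\dots,x_{J_m})\in(G^k)^m$. There are $T$ players. Player $t$ receives an independent uniformly random matching $M_t$ and a label vector $z_t\in(G^k)^m$.

- **NO case.** The $z_t$ are uniform, and independent of each other and of the matchings.
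- **YES case.** A hidden $x\in G^n$ is uniform, and $z_t=M_tx+b_t$. The *masks* $b_{t,i}\in G^k$ are independent of each other, of $x$, and of the matchings. Each mask has an arbitrary fixed distribution in which every single coordinate is uniform.

The players speak once each, in order. Player $t$ sees everything posted so far, then posts $M_t$ for free along with a message $\sigma_t\in\{0,1\}^{s_t}$. The *cost* is $\sum_t s_t$. The output is a function of everything posted. The *advantage* is the absolute difference between the acceptance probabilities in the two cases.

**Theorem 2.** Let $\alpha=1/(500k^2q^{2k+1})$ and $C=110q^k$. Let $1\le m\le\alpha n$, and let $1\le s\le n$ be an integer. Every protocol of cost at most $s$ has advantage at most
$$
T\left(4C^T(s/n)^{1/4}+2^{-s}\right).
$$
In particular, fix $T$ and $\delta\in(0,1)$, and put $\tau=(\delta/(8TC^T))^4$. For large $n$, advantage $\delta$ requires cost greater than $\tau n$.

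With *diagonal* masks $g\mathbf 1$, where $g\in G$ is uniform, this is the game IRMD of [CGSVV]. A player can turn an IRMD input into an input of their folded game IFRMD by choosing a random center in each edge and subtracting its label from the other labels of that edge. So Theorem 2 contains both of their communication bounds (Theorems 3.2 and 3.5). Measuring the longest message instead of the total cost changes $\tau$ by a factor of at most $T$.

### 1.2 Previous proofs

For Max-Cut, Kapralov, Khanna and Sudan [KKS] showed that beating the ratio $1/2$ needs about $\sqrt n$ space. Kapralov, Khanna, Sudan and Velingker [KKSV] obtained a linear bound for some ratio below $1$. Kapralov and Krachun [KK] obtained a linear bound for every ratio above $1/2$, and [CGSVV] extended their argument to all $q$ and $k$. These last two proofs show by induction that, with high probability, the posterior of $x$ obeys a piecewise-defined $\ell_1$ bound at each Fourier level.

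In 2026, Singer, Tulsiani and Velusamy [STV] and, independently, Fei, Minzer and Wang [FMW] proved a linear bound for every integrality gap of the basic linear program. This subsumes the theorem of [CGSVV]. Both papers work in the framework of [KK]. The proof in [STV] extends and simplifies that of [CGSVV] by replacing linear-algebraic conditions with analytic ones, and it is the simplest earlier proof I know of. The proof in [FMW] also decomposes protocols into structured and pseudorandom parts, and it handles multiple passes.

### 1.3 What is new

The contribution is the proof of Theorem 2. Sections 2 and 3 below replace all of Sections 5 and 6 of [CGSVV], together with the hypercontractivity theorem used there. Three changes make this possible.

1. **We average over transcripts first.** The resulting recursion is linear. No good events or lower bounds on the sizes of posterior sets are needed.
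2. **We use one generating function for all levels.** The weight $\lambda^{|u|}$ factors over the edges of a matching. The three-parameter count and five-case estimate in the induction step of [CGSVV, §6.5] become a calculation on one edge.
3. **We apply Hölder's inequality to the whole weighted sum.** With an even exponent, this preserves the product structure. It replaces hypercontractivity, folding and random recentering.

The argument also gives good constants. For Max-Cut, Theorem 1 gives $n/2^{O(1/\varepsilon^2)}$, whereas [KK] obtain $n/(1/\varepsilon)^{O(1/\varepsilon^2)}$ and suggest that a more complex analysis could improve the base. Section 5 shows that the proof also covers the one-way game behind the 2026 results. We do not treat multiple passes.

Several ideas are inherited. The use of Fourier $\ell_1$ mass and the split into low and high levels come from [KK]. The hybrid argument comes from [KKS, KK]. Masks with uniform coordinates are used in [CGSV], and for linear bounds in [STV, FMW]. The first estimate in Lemma 4 appears, with other constants, in [CGSV, CGSVV]. Lemma 3 combines the usual Hölder argument for level inequalities with the majorant property of Hardy and Littlewood [HL]. The reduction in Section 4 is essentially that of [CGSVV]. Everything we need from these sources is proved below.

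## 2. Two lemmas

For $u,x\in G^N$, let $\chi_u(x)=\exp(2\pi\mathrm i\langle u,x\rangle/q)$, and let $|u|$ be the number of nonzero coordinates of $u$. Norms $\|P\|_p$ and Fourier coefficients $\widehat P(u)=\mathbb E[P\,\overline{\chi_u}]$ are taken with respect to the uniform probability measure. Put
$$
K=2q^k,\qquad \beta=2ek^2\alpha,\qquad \gamma=\frac1{8eq}.
$$
The constants in Theorem 2 were chosen so that $K^2\beta\le\gamma$ and $e^4K\le C$.

**Lemma 3 (short messages).** Let $X$ be uniform on $G^N$, and let $Y$ be a jointly distributed random variable taking at most $2^s$ values. Let $P=\sum_\xi c_\xi\chi_\xi$ with all $c_\xi\ge0$. For every even integer $p\ge2$,
$$
\sum_\xi c_\xi\sum_y\bigl|\mathbb E[\chi_\xi(X)1_{Y=y}]\bigr|\le2^{s/p}\|P\|_p .
$$

*Proof.* Fix $y$. Choose complex numbers $\zeta_\xi$ of modulus one so that $P_y=\sum_\xi\zeta_\xi c_\xi\chi_\xi$ satisfies
$$
\sum_\xi c_\xi\bigl|\mathbb E[\chi_\xi(X)1_{Y=y}]\bigr|=\mathbb E[P_y(X)1_{Y=y}].
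$$
By Hölder's inequality, this is at most $\|P_y\|_p\Pr[Y=y]^{1-1/p}$.

Expanding the power shows that each Fourier coefficient of $P_y^{p/2}$ is at most, in modulus, the corresponding coefficient of $P^{p/2}$. So Parseval's identity gives $\|P_y\|_p\le\|P\|_p$. Finally, $\sum_y\Pr[Y=y]^{1-1/p}\le2^{s/p}$ by concavity. ∎

Given a matching $M$ and a set $U\subseteq[n]$, call a vertex of $U$ *lonely* if no edge of $M$ contains both it and another vertex of $U$. In particular, vertices of $U$ not covered by $M$ are lonely. Let $\ell(U)$ be the number of lonely vertices.

**Lemma 4 (random matchings).** Let $M$ be a uniformly random matching with $1\le m\le\alpha n$ edges. If $|U|=h\ge1$ and $\mu>0$, then
$$
\Pr[\ell(U)=0]\le(\beta h/n)^{h/2}
\qquad\text{and}\qquad
\mathbb E\,\mu^{\ell(U)}\le\bigl(\mu+\sqrt{\beta h/n}\bigr)^h .
$$

*Proof.* For the first bound, by symmetry we may fix $M$ and choose $U$ uniformly among the sets of size $h$. A set has no lonely vertex exactly when it is covered by $M$ and meets no edge in exactly one vertex. Hence, for $y>0$,
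$$
\sum_{W:\ \ell(W)=0}y^{|W|}=\bigl((1+y)^k-ky\bigr)^m\le(e^{ky}-ky)^m\le e^{k^2y^2m}.
$$
The last step uses $e^r-r\le e^{r^2}$. This is clear for $r\ge1$, and follows from $e^r\le1+r+r^2$ for $0\le r\le1$.

Taking $y^2=h/(2k^2m)$ shows that at most $(2ek^2m/h)^{h/2}$ of these sets have size $h$. Dividing by $\binom nh\ge(n/h)^h$ gives the first bound.

For the second bound, the set $W$ of non-lonely vertices of $U$ satisfies $\ell(W)=0$. Therefore
$$
\mathbb E\,\mu^{\ell(U)}
\le\sum_{W\subseteq U}\mu^{h-|W|}\Pr[\ell(W)=0]
\le\sum_{W\subseteq U}\mu^{h-|W|}(\beta h/n)^{|W|/2},
$$
and the binomial theorem finishes the proof. ∎

## 3. Proof of Theorem 2

By fixing its random coins, we may assume that the protocol is deterministic. Let $\Pi_t=(M_1,\sigma_1,\dots,M_t,\sigma_t)$ be the transcript after $t$ players. Probabilities refer to the YES case unless stated otherwise. Define
$$
a_t(u)=\mathbb E\,\Bigl|\mathbb E[\chi_u(x)\mid\Pi_t]\Bigr|,
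\qquad
L_t(h)=\sum_{|u|=h}a_t(u).
$$
Thus $a_t(u)$ measures how well the transcript predicts $\chi_u(x)$ on average. We track two weighted sums:
$$
F_t(\lambda)=\sum_{h=0}^nL_t(h)\lambda^h,
\qquad
\Delta_t=\sum_{h=1}^nL_t(h)\,(\gamma h/n)^{h/2}.
$$
Initially $F_0\equiv1$ and $\Delta_0=0$.

We will show that the advantage is at most $\sum_t\Delta_t$, and that $F_{t+1}$ is controlled by $F_t$ and $\Delta_t$. A bound on $F_t$ will in turn make $\Delta_t$ small, closing the induction.

### 3.1 One player

Fix $0\le t<T$. Write $M,z,b$ for $M_{t+1},z_{t+1},b_{t+1}$, and put $\phi(u)=\mathbb E[\chi_u(x)\mid\Pi_t]$. Note that $M$, $b$ and the pair $(x,\Pi_t)$ are mutually independent.

For $\xi=(\xi_1,\dots,\xi_m)\in(G^k)^m$, let $M^\top\xi\in G^n$ be the vector equal to $\xi_i$ on the edge $J_i$ and zero on uncovered vertices. Then $\chi_\xi(z)=\chi_{M^\top\xi}(x)\chi_\xi(b)$. The masks are independent and have uniform coordinates, so $\mathbb E\chi_\xi(b)=0$ unless $\xi$ belongs to
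$$
\Xi=\{\xi:\ |\xi_i|\ne1\text{ for all }i\}.
$$
For any $A\subseteq(G^k)^m$ and $v\in G^n$, expanding $1_A$ in characters therefore gives
$$
\mathbb E[\chi_v(x)1_A(z)\mid\Pi_t,M]
=\sum_{\xi\in\Xi}\widehat{1_A}(\xi)\;\mathbb E[\chi_\xi(b)]\;\phi(v+M^\top\xi).
\tag{1}
$$

**Lemma 5.** The advantage is at most $\Delta_0+\dots+\Delta_{T-1}$.

*Proof.* Let $H_t$ be the law of the final transcript when the first $t$ players receive YES labels and the others receive independent uniform labels. Then $H_0$ is the NO case and $H_T$ is the YES case.

The pair $(\Pi_t,M)$ has the same law under $H_t$ and $H_{t+1}$. In both, the final transcript is produced from this pair and the label vector of player $t+1$ by the same randomized procedure. So their total variation distance is at most
$$
\mathbb E\max_A\Bigl|\Pr[z\in A\mid\Pi_t,M]-\widehat{1_A}(0)\Bigr|
\le\mathbb E\sum_{\xi\in\Xi\setminus\{0\}}|\phi(M^\top\xi)|,
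$$
where we used (1) with $v=0$ and $|\widehat{1_A}(\xi)|\le1$.

The map $\xi\mapsto M^\top\xi$ is injective, and for $\xi\in\Xi$ the support of $M^\top\xi$ has no lonely vertex. Since $M$ is independent of $\Pi_t$, the right side is at most
$$
\sum_{u\ne0}a_t(u)\Pr[\ell(\operatorname{supp}u)=0]\le\Delta_t,
$$
by Lemma 4 and $\beta\le\gamma$. Now sum over $t$. ∎

**Lemma 6 (the recursion).** For every $0<\lambda\le1$ and every even integer $p\ge2$,
$$
F_{t+1}(\lambda/K)\le e^{s/p+pn\lambda^4}\bigl(F_t(\lambda)+\Delta_t\bigr).
$$

*Proof.* Put $\mu=\lambda/K$. Given $\Pi_t$ and $M$, the next message partitions $(G^k)^m$ into at most $2^s$ cells $A$, and
$$
a_{t+1}(v)=\mathbb E\sum_A\bigl|\mathbb E[\chi_v(x)1_A(z)\mid\Pi_t,M]\bigr|.
$$
Apply (1) and the triangle inequality, multiply by $\mu^{|v|}$, and sum over $v$. After substituting $u=v+M^\top\xi$, we get
$$
F_{t+1}(\mu)\le\mathbb E\sum_u|\phi(u)|
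\left(\sum_{\xi\in\Xi}\mu^{|u-M^\top\xi|}\sum_A|\widehat{1_A}(\xi)|\right).
\tag{2}
$$

Fix $\Pi_t$, $M$ and $u$. Apply Lemma 3 to a uniform point of $(G^k)^m$ and the cell containing it. The expression in parentheses is at most $2^{s/p}\|P\|_p$, where
$$
P=\sum_{\xi\in\Xi}\mu^{|u-M^\top\xi|}\chi_\xi .
$$
This function factors over the edges. If $r$ vertices of $\operatorname{supp}u$ are not covered by $M$, then
$$
P(w_1,\dots,w_m)=\mu^r\prod_{i=1}^mP_i(w_i),
\qquad
P_i=\sum_{\eta\in G^k:\ |\eta|\ne1}\mu^{|u_{J_i}-\eta|}\chi_\eta .
$$
Hence $\|P\|_p=\mu^r\prod_i\|P_i\|_p$. There are three kinds of edges.

- If $|u_{J_i}|\ge2$, we use the trivial bound $|P_i|\le q^k$.
- If $|u_{J_i}|=1$, then $\eta=u_{J_i}$ does not occur in the sum, so $|P_i|\le q^k\mu$.
- If $u_{J_i}=0$, then $P_i=1+R$ with $R=\sum_{|\eta|\ge2}\mu^{|\eta|}\chi_\eta$. The function $R$ is real, by the symmetry $\eta\mapsto-\eta$. It has mean zero, and $|R|\le q^k\mu^2\le\lambda^2\le1$. Using $0\le1+R\le e^R$ and then convexity,
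$$
\|P_i\|_p^p\le\mathbb E\,e^{pR}\le\cosh(p\lambda^2)\le e^{p^2\lambda^4}.
$$

At most $|u|$ edges are of the first two kinds. Also, $r$ plus the number of edges of the second kind equals $\ell(\operatorname{supp}u)$. Therefore
$$
\|P\|_p\le e^{pn\lambda^4}\,q^{k|u|}\,\mu^{\ell(\operatorname{supp}u)}.
$$
Insert this into (2). Since $M$ is independent of $\Pi_t$,
$$
F_{t+1}(\mu)\le e^{s/p+pn\lambda^4}\sum_ua_t(u)\,q^{k|u|}\,\mathbb E\,\mu^{\ell(\operatorname{supp}u)}.
$$
The term $u=0$ of the sum is $1$. For $|u|=h\ge1$, Lemma 4 and $K^2\beta\le\gamma$ give
$$
q^{kh}\,\mathbb E\,\mu^{\ell(\operatorname{supp}u)}
\le\left(\frac{\lambda+\sqrt{\gamma h/n}}2\right)^h
\le\lambda^h+(\gamma h/n)^{h/2}.
$$
So the sum is at most $F_t(\lambda)+\Delta_t$. ∎

### 3.2 The induction

Put $\theta=C^T(s/n)^{1/4}$ and $\kappa=4\theta+2^{-s}$. We may assume $T\kappa\le1$, since otherwise there is nothing to prove. In particular, $\theta\le1/4$. By Lemma 5, it suffices to show that $\Delta_t\le\kappa$ for every $t<T$.

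Suppose that $\Delta_j\le\kappa$ for all $j<t$. Apply Lemma 6 at each step $j=0,\dots,t-1$, with $\lambda/K^j$ in place of $\lambda$. For all $0<\lambda\le1$ and even $p\ge2$, this gives
$$
F_t(\lambda/K^t)\le e^{t(s/p+pn\lambda^4)}\Bigl(1+\sum_{j<t}\Delta_j\Bigr)\le2e^{t(s/p+pn\lambda^4)}.
\tag{3}
$$

**Levels $1\le h\le s$.** Take $\lambda^2=h/\sqrt{sn}\le1$ and an even integer $p\in[s/h,\,3s/h]$. Then $s/p+pn\lambda^4\le4h$. All terms of $F_t$ are nonnegative, so (3) gives $L_t(h)(\lambda/K^t)^h\le2e^{4th}$. Since $\gamma\le1$ and $h/(n\lambda^2)=\sqrt{s/n}$,
$$
L_t(h)(\gamma h/n)^{h/2}\le2\bigl((e^4K)^t(s/n)^{1/4}\bigr)^h\le2\theta^h .
$$

**Levels $s<h\le n$.** Given $M_1,\dots,M_t$, the vector $x$ is uniform and $(\sigma_1,\dots,\sigma_t)$ takes at most $2^s$ values. Apply Lemma 3 to this pair with $p=2$ and $P=\sum_{|u|=h}\chi_u$, and average over the matchings. This gives
$$
L_t(h)\le\Bigl(2^s\binom nh q^h\Bigr)^{1/2}\le(2eqn/h)^{h/2}.
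$$
By the choice of $\gamma$, we get $L_t(h)(\gamma h/n)^{h/2}\le2^{-h}$.

Summing over all levels,
$$
\Delta_t\le\sum_{h\ge1}2\theta^h+\sum_{h>s}2^{-h}\le4\theta+2^{-s}=\kappa .
$$
This completes the induction and proves the bound on the advantage.

For the last assertion of Theorem 2, take $s=\lfloor\tau n\rfloor$. The bound is then at most $\delta/2+T2^{-s}$, which is less than $\delta$ for large $n$. ∎

## 4. Proof of Theorem 1

Let $\nu$ attain the minimum in the definition of $\rho$. For each $f\in\mathcal F$, choose $d_f\in G^k$ with $\mathbb E_g f(d_f+g\mathbf 1)\ge\omega$. Consider the game with diagonal masks and
$$
m=\lfloor\alpha n\rfloor,
\qquad
T=\left\lceil\frac{32(k+1)^2q^{2k}\ln q}{\alpha\varepsilon^2}\right\rceil .
$$
Take $n$ large enough that $m\ge\alpha n/2$ and $k^2/n\le\varepsilon/2$.

List the $N=Tm$ edges of all the players in order as $J_1,\dots,J_N$, with labels $w_1,\dots,w_N\in G^k$. For each $j$, the player holding $J_j$ draws an independent predicate $f_j\sim\nu$. The player puts the constraint $(f_j,J_j)$ into the stream if and only if $w_j=d_{f_j}$. Each variable then occurs in at most $T$ constraints.

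**YES case.** Every constraint $(f,J)$ in the stream has $x_J=d_f-g\mathbf 1$ for some $g\in G$. For uniform $g'\in G$, the assignment $x+g'\mathbf 1$ satisfies this constraint with probability at least $\omega$. So the stream is either empty or has value at least $\omega$.

**NO case.** Fix an assignment $y\in G^n$, and put
$$
Z_y=\sum_{j=1}^N1_{w_j=d_{f_j}}\bigl(f_j(y_{J_j})-\rho-\varepsilon\bigr).
$$
Each $J_j$ is within total variation distance $k^2/n$ of a uniform element of $[n]^k$. For uniform $J\in[n]^k$, the coordinates of $y_J$ are independent and identically distributed. So the choice of $\nu$ gives $\mathbb E f_j(y_{J_j})\le\rho+k^2/n$. The labels are uniform and independent of the edges and predicates, so
$$
\mathbb EZ_y\le-\frac{N\varepsilon}{2q^k}.
$$

Reveal the triples $(J_j,f_j,w_j)$ one at a time. We claim that the Doob martingale of $Z_y$ has increments bounded by $k+1$. Consider two possible values of the next triple, with edges $J$ and $J'$. Choose a permutation of $[n]$ that sends $J$ to $J'$ and fixes every vertex outside these two edges. Applying it to the later edges of the current matching gives a bijection between the two sets of continuations. It changes only the later edges that meet $J'$, and there are at most $k$ of these. So at most $k+1$ summands of $Z_y$ change. Each summand lies in the interval $[-\rho-\varepsilon,\,1-\rho-\varepsilon]$ of length one, which proves the claim.

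Azuma's inequality says that a martingale with $N$ increments bounded by $c$ rises by at least $r$ with probability at most $\exp(-r^2/(2Nc^2))$. Hence
$$
\Pr[Z_y\ge0]\le\exp\left(-\frac{N\varepsilon^2}{8(k+1)^2q^{2k}}\right)\le q^{-2n}.
$$
By a union bound, with probability at least $1-q^{-n}$ we have $Z_y<0$ for every $y$. In that event the stream is nonempty and has value less than $\rho+\varepsilon$.

**The protocol.** Suppose that an algorithm with $S$ bits of space distinguishes $\mathrm{val}\ge\omega$ from $\mathrm{val}<\rho+\varepsilon$. The players run it on the stream. Each posts its memory state, together with one bit saying whether the stream is still empty. They accept if the whole stream is empty or the algorithm reports $\mathrm{val}\ge\omega$.

This protocol has cost $T(S+1)$ and advantage at least $2/3-(1/3+q^{-n})\ge1/4$. For large $n$, Theorem 2 gives
$$
T(S+1)>\frac{n}{(32TC^T)^4}.
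$$
Since $T=O(1/\varepsilon^2)$, we get $S\ge n/2^{O(1/\varepsilon^2)}$.

Finally, consider a $(1+\varepsilon')\rho/\omega$-approximation algorithm. Its ratio is at most $1$, so $\varepsilon=\varepsilon'\rho$ lies in $(0,\omega-\rho]$. Comparing its output with $\rho+\varepsilon$ distinguishes the two cases above. It therefore uses $\Omega(n)$ space. ∎

## 5. The multipartite game

The proof of Theorem 2 uses only two facts about the matchings: they are independent, and each satisfies Lemma 4.

Suppose that $[n]$ is split into $B$ equal blocks, and that each player's matching is uniform among the $k$-partite matchings on $k$ prescribed distinct blocks. Consider the first bound of Lemma 4. A set with a vertex outside these $k$ blocks always has a lonely vertex. For a set with $h_i$ vertices in the $i$th prescribed block, use symmetry within each block. The denominator $\binom nh$ is then replaced by
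$$
\prod_{i=1}^k\binom{n/B}{h_i}\ge\left(\frac{n}{Bh}\right)^h .
$$
So Lemma 4, and with it Theorem 2, holds unchanged whenever $m\le\alpha n/B^2$. This is the one-way version of the game through which [STV] and [FMW] turn integrality gaps into streaming lower bounds. We do not reproduce that reduction.
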